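\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\hrt}{hrt}
\DeclareMathOperator{\Var}{Var}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\St}{\mathsf S}
\newcommand{\Bb}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\EOE}{\hfill$\triangle$}

\begin{document}

\title{Spectral spread and Hamiltonian routing\\ through a vertex bottleneck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place a qubit at each vertex of a graph, and let adjacent qubits interact through time-dependent Hamiltonians of norm at most one. Bapat, Childs, Gorshkov and Schoute left open whether, on some family of graphs, such dynamics can permute the qubits asymptotically faster than swap gates. We show that it can: every permutation of the vertex barbell on $2n+1$ vertices can be implemented exactly, without ancillas, in time $o(n)$, whereas gates need depth $\Theta(n)$. For the star with $n$ leaves we prove that the routing time with local ancillas is $\Theta(\sqrt n)$. Without ancillas, time $O(\sqrt{n\log(n/\eps)})$ suffices on both graphs for error $\eps$ in operator norm, and time $\Omega(\sqrt n)$ is necessary. The lower bounds come from a translation invariant estimate for entropy rates, stated in terms of the spectral spread studied by Massey, Stojanoff and Z\'arate.
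\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the time needed to permute qubits that can interact only along the edges of a graph $G$. In the gate model one counts layers of two-qubit gates on disjoint edges. In the Hamiltonian model of Bapat, Childs, Gorshkov and Schoute \cite{BCGS} all edges may act at once, each with strength at most one, and operations at a single vertex are free. The time required by the worst permutation is denoted by $\hrt(G)$. We write $\hrt_\eps(G)$ if an error $\eps$ in operator norm is allowed, and we add a superscript $a$ if the vertices may carry ancillas (see Definition \ref{def model}).

Two problems about this model go back to \cite{BCGS}. The first is whether it has a superconstant advantage over swap gates on any family of graphs. A candidate proposed there is the vertex barbell $\Bb_n$, formed by two cliques of size $n$ and a center adjacent to all their vertices. Gates need depth $\Theta(n)$ on $\Bb_n$. A speedup was obtained in \cite{BCGS}, but only after adding an ancilla to every vertex.

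The second problem is to find the routing time of the star $\St_n=K_{1,n}$. Again gates need depth $\Theta(n)$, but the small incremental entangling theorem \cite{VMV} gives only $\hrt(\St_n)=\Omega(1)$. Devulapalli, Yin, Guo, Schoute, Childs, Gorshkov and Lucas \cite{Dev} improved this to $\Omega(n^{1/2-\delta})$ for every $\delta>0$, without ancillas and under regularity conditions on the time dependence. They also showed that free particles are routed in time $\Theta(\sqrt n)$. For qubits, as far as we know, no upper bound better than $O(n)$ was available.

We solve the first problem in the original model, with no error and no ancillas. Theorem \ref{teo barbell} states that
\begin{equation}\label{in1}
\hrt(\Bb_n)=o(n)\,.
\end{equation}
For the second problem, Theorems \ref{teo star lower}, \ref{teo anc} and \ref{teo no anc} show that, for $0<\eps\le1/2$,
\begin{gather}
\frac{\sqrt n}{51}\le \hrt^a_\eps(\St_n)\le\hrt^a(\St_n)\le C\sqrt n\,,\label{in2}\\
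\frac{\sqrt n}{51}\le \hrt_\eps(\St_n)\le C\sqrt{n\log(n/\eps)}\,.\label{in3}
\end{gather}
Up to constants, Eq.~\eqref{in3} also holds for $\Bb_n$. All the protocols are deterministic and work on every input. We do not determine the order of $\hrt(\St_n)$ when errors and ancillas are both forbidden.

We use two inequalities from the work of Massey, Stojanoff and Z\'arate \cite{MSZ} on the spectral spread of a Hermitian $D\times D$ matrix,
$$\Spr^+(A)=\big(\lambda_i(A)-\lambda_{D-i+1}(A)\big)_{i\le D/2}\,,$$
a notion due to Knyazev and Argentati \cite{KA}. Their key inequality \cite[Theorem 2.7]{MSZ} is
\begin{equation}\label{key}
A=\begin{pmatrix}A_1&B\\ B^*&A_2\end{pmatrix}\quad\Longrightarrow\quad 2\,s(B)\prec_w\Spr^+(A)\,.
\end{equation}
The velocity of a subspace under $e^{itA}$ is an off-diagonal block of $A$, so it is unchanged by translations of $A$. Integrating Eq.~\eqref{key} along the motion, they bound the principal angles between a subspace and its image under $e^{iA}$ by $\frac12\Spr^+(A)$, in the sense of submajorization. This already explains the scale $\sqrt n$ for a single particle on the star. There the hopping Hamiltonian has spread at most $(2\sqrt n,0,\dots,0)$, while exchanging two halves of the leaves produces $n/2$ right angles.

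For qubits our lower bounds have a similar form, with entropy in place of angles. An interaction on the star may have norm $n$, but most entries of its spread are $O(\sqrt n)$. This gives a lower bound for every vertex bottleneck, which weakens as ancillas are added. We remove this loss on the star by translating the generator by an \emph{operator} on the other side of a random cut, instead of a scalar. The same argument shows that the entanglement which can be created through the center in time $t$ is at most of order $(nt)^{2/3}$, and this is sharp up to a logarithm (Theorem \ref{teo ent}).

Section \ref{sec2} contains the lower bounds. Section \ref{sec3} contains the protocols, which need further tools.

\section{Spectral spread and routing}\label{sec2}

We first fix the model. Then we bound entropy rates in terms of the spread, and we apply the bound to routing.

\subsection{Preliminaries}

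The standard results that we use are stated in the Appendix (Section \ref{app}).

\medskip\noindent{\bf Notation and terminology}. All spaces are finite dimensional and logarithms are natural. The eigenvalues $\lambda(A)$ and singular values $s(A)$ are listed in non-increasing order. The relation $x\prec_w y$ means that for every $k$ the sum of the $k$ largest entries of $x$ is at most that of $y$. Vectors are padded with zeros when needed. We write $\|\cdot\|$ for the operator norm, and $X,Y,Z$ or $\sigma^1,\sigma^2,\sigma^3$ for the Pauli matrices, with $\sigma^0=I$. A subscript indicates the qubit acted on, and the center of $\St_n$ or $\Bb_n$ has label $0$. The gate CZ is ${\rm diag}(1,1,1,-1)$. For a state (density matrix) $\rho$ we put $S(\rho)=-\tr\rho\log\rho$ and $\Var_\rho(A)=\min_{t\in\R}\tr\rho(A-tI)^2$. Constants are absolute unless a subscript shows otherwise.

\begin{fed}\label{def model}
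Each vertex of $G$ carries a data qubit and possibly finitely many ancilla qubits. A \emph{protocol} of duration $T$ is a piecewise continuous Hamiltonian
$$H(t)=\sum_{e\text{ edge}}h_e(t)+\sum_{v\text{ vertex}}h_v(t)\,,\qquad 0\le t\le T\,.$$
Here $h_e$ acts on the two data qubits of $e$ with $\|h_e\|\le1$, and $h_v$ is an arbitrary Hermitian operator on the qubits at $v$. Let $U$ be the resulting unitary. Given a permutation $\nu$, let $U_\nu$ move the data qubit at each $v$ to $\nu(v)$. The protocol \emph{routes $\nu$ with error $\eps$} if
$$\|U(\psi\otimes|0\rangle)-(U_\nu\psi)\otimes|0\rangle\|\le\eps\quad\text{for every unit vector }\psi\,,$$
where $|0\rangle$ is the all-zero state of the ancillas. We let $\hrt^a_\eps(G)$ be the maximum over $\nu$ of the infimum of the durations of such protocols. The superscript is omitted if no ancillas are allowed, and the subscript if $\eps=0$.
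\end{fed}

This is the normalization of \cite{Dev}; that of \cite{BCGS} differs by a constant factor. A unitary at one vertex can be applied in arbitrarily short time, so we count its duration as zero.

\begin{rem}\label{basic}
We shall use the following facts about the star.
\begin{enumerate}
\item For $\theta\in\R^n$, the unitary $\exp(i\sigma^\mu_0\sum_j\theta_jZ_j)$ takes time $\|\theta\|_\infty$. The inverse of a protocol takes the same time as the protocol.
\item Since ${\rm CZ}_{0j}=e^{i\pi(I-Z_0)(I-Z_j)/4}$, any product of these gates takes time $\pi/4$. A swap is a product of three CZ gates and one-qubit gates, so the center and a leaf are swapped in time $3\pi/4$.
\item Hence a \emph{fan-out}, that is, a product of CZ or CNOT gates with a common control, takes time $O(1)$. So does any two-qubit gate.
\item Every permutation is a product of two involutions. Thus, up to additional time $O(1)$, routing reduces to six layers of CZ gates on disjoint pairs of leaves.\EOE
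\end{enumerate}
\end{rem}

For a set $R$ of vertices, $S_R(t)$ denotes the entropy at time $t$ of all the qubits located in $R$. The next lemma is a version, allowing errors, of an argument in \cite{BCGS}.

\begin{lem}\label{lem ref}
Add at each vertex $v$ an idle reference qubit $Q_v$, initially in a Bell state with the data qubit at $v$. If a protocol of duration $T$ routes $\nu$ with error $1/2$, then $S_R(0)=0$ and
$$S_R(T)\ge\frac{\log3}4\ \#\{v\in R:\nu(v)\notin R\}\,.$$
\end{lem}
\begin{proof}
The initial state is a pure product over the vertices. The final vector is within $1/2$ of the ideal one. Hence $Q_v$ and the data qubit at $\nu(v)$ are found in the Bell state with probability at least $3/4$. For the product of their marginals this probability is $1/4$, because $Q_v$ is maximally mixed. By monotonicity of relative entropy, their mutual information is at least $\frac34\log3+\frac14\log\frac13=\frac12\log3$. The references remain mutually independent and the total state is pure. By Theorem \ref{app ent},
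$$2S_R(T)=I(R:R^c)\ge\sum_{v\in R}I(Q_v:R^c)\,,$$
and the claim follows.
\end{proof}

\subsection{A key inequality for entropy rates}

We need two consequences of the inequalities in \cite{MSZ}.

\begin{lem}\label{lem spread}
Let $K,M$ be Hermitian and let $\rho$ be a state. Then
\begin{align}
|\tr\rho\,[M,K]|&\le\Spr^+_1(K)\,(\tr\rho M^2)^{1/2}\,,\label{flux}\\
\Var_\rho(M)&\le\sum_i\lambda_i(\rho)\,\Spr_i^+(M)^2\,.\label{var}
\end{align}
\end{lem}
\begin{proof}
Let $\psi$ be a unit vector, and let $B_K,B_M$ be the components of $K\psi,M\psi$ orthogonal to $\psi$. They are the off-diagonal blocks of $K,M$ relative to $\C\psi\oplus\psi^\perp$. By Eq.~\eqref{key},
$$|\langle\psi,[M,K]\psi\rangle|=2\,|{\rm Im}\langle B_M,B_K\rangle|\le\Spr_1^+(K)\,\|M\psi\|\,.$$
Averaging over the eigenvectors of $\rho$ and using Cauchy--Schwarz gives Eq.~\eqref{flux}.

If $t$ is a median eigenvalue of $M$, then $s(M-tI)\prec_w\Spr^+(M)$ by \cite[Remark 2.4]{MSZ}. Squaring the entries preserves this relation. Since $\tr\rho(M-tI)^2\le\sum_i\lambda_i(\rho)s_i(M-tI)^2$, summation by parts gives Eq.~\eqref{var}.
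\end{proof}

\begin{teo}\label{teo rate}
Let a state $\rho(t)$ on $\mathcal H_1\otimes\mathcal H_2$ evolve under
$$H=H_1\otimes I+I\otimes H_2+\sum_jA_j\otimes B_j\,,$$
and let $\rho_1=\tr_2\rho$. Choose any operators $A'_j$ on $\mathcal H_2$ and put $M_j=A_j\otimes I+I\otimes A'_j$. Assume that all these operators are Hermitian and piecewise continuous in $t$. Then
\begin{equation}\label{rate}
|S(\rho_1(T))-S(\rho_1(0))|\le\int_0^T\sum_j\Spr_1^+(B_j)\,(\tr\rho M_j^2)^{1/2}\,dt\,.
\end{equation}
\end{teo}
\begin{proof}
Both sides are continuous in $\rho(0)$, so we may assume that $\rho(0)$ is invertible. Then every $\rho_1(t)$ is invertible. Put
$$\Gamma_j=\tr_2\big((I\otimes B_j)\rho\big)\,,\qquad K_j=\int_0^\infty(\rho_1+x)^{-1}\,\Gamma_j\,(\rho_1+x)^{-1}\,dx\,.$$
We have $\lambda_{\min}(B_j)\rho_1\le\Gamma_j\le\lambda_{\max}(B_j)\rho_1$. The map $\Gamma_j\mapsto K_j$ preserves order and sends $\rho_1$ to $I$. Therefore $\Spr_1^+(K_j\otimes I)\le\Spr_1^+(B_j)$.

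In an eigenbasis of $\rho_1$ this map multiplies each entry by a divided difference of the logarithm. It follows that $[\Gamma_j,\log\rho_1]=[K_j,\rho_1]$. Since $\dot\rho_1=-i[H_1,\rho_1]-i\sum_j[A_j,\Gamma_j]$, we get
$$\frac d{dt}S(\rho_1)=i\sum_j\tr A_j[\Gamma_j,\log\rho_1]=i\sum_j\tr\rho_1[A_j,K_j]=i\sum_j\tr\rho\,[M_j,K_j\otimes I]\,.$$
The last equality holds because $I\otimes A'_j$ commutes with $K_j\otimes I$. Now apply Eq.~\eqref{flux} and integrate.
\end{proof}

\begin{rem}
The known bound for product Hamiltonians \cite{CLV} and the small incremental entangling theorem \cite{VMV}, including its recent sharpening \cite{Sto}, involve the operator norm of the interaction. The resolvent formula for the logarithm is a familiar tool in this subject (see \cite{LV}). What we need from Eq.~\eqref{rate} is its dependence on the state and the freedom to choose $A'_j$.\EOE
\end{rem}

\subsection{Lower bounds for the routing time}

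For an edge $\{c,j\}$ we expand $h_{cj}=\sum_{\mu=0}^3a^\mu_{cj}\otimes\sigma^\mu_c$, where $a^\mu_{cj}$ is Hermitian and acts on the qubit $j$. Then
\begin{equation}\label{pauli}
\sum_\mu(a^\mu_{cj})^2=\tfrac12\tr_c h_{cj}^2\le I\,.
\end{equation}
Our first application uses scalar translations and the whole spread vector.

\begin{teo}\label{teo bottleneck}
Let $R$ be a set of vertices of a graph, and for $c\notin R$ let $d_c$ be the number of neighbors of $c$ in $R$. Suppose that a protocol of duration $T$, with $m$ ancilla qubits in total, routes with error $1/2$ a permutation that moves $k$ vertices out of $R$. Then
$$k\le 62\,T\,\sqrt{m+1}\ \sum_{c\notin R}\sqrt{d_c}\,.$$
\end{teo}
\begin{proof}
The interaction across the cut is $\sum_{c\notin R}\sum_{\mu=1}^3A_c^\mu\otimes\sigma_c^\mu$, where $A_c^\mu=\sum_{j\in R,\,j\sim c}a^\mu_{cj}$. Regard $A_c^\mu$ as an operator on the space of all data and ancilla qubits, of dimension $D$. Up to a translation, its eigenvalues are distributed as a sum of $d_c$ independent signs with coefficients in $[0,1]$. By Hoeffding's inequality,
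$$\Spr_i^+(A_c^\mu)^2\le8\,d_c\log(D/i)\,.$$
Take the initial state of Lemma \ref{lem ref}. At every time, the state $\rho$ of the data and ancillas is a normalized projection of rank $r=2^{-m}D$. By Eq.~\eqref{var} and $r!\ge(r/e)^r$,
$$\Var_\rho(A_c^\mu)\le\frac{8d_c}r\sum_{i\le r}\log(D/i)\le8\,d_c\,(m+1)\,.$$
Theorem \ref{teo rate}, with the translations $-\tr(\rho A_c^\mu)I$, and Lemma \ref{lem ref} now give $\frac{\log3}4\,k\le6\,T\sum_c\sqrt{8d_c(m+1)}$.
\end{proof}

\begin{rem}\label{rem compare}
Suppose that $N_C$ vertices separate two regions of sizes $N_L\ge N_R$. The bound in \cite{Dev} is $\Omega(N_R^{1-\delta}/(\sqrt{N_L}\,N_C))$. It is proved with Trotter estimates in the Frobenius norm, and the idea of exploiting typical states appears there. Theorem \ref{teo bottleneck} with $m=0$ gives $\sqrt{N_R}/(62N_C)$, with no restriction on how fast $H(t)$ varies. In particular $\hrt_{1/2}(\Bb_n)\ge\sqrt n/62$.

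On $\St_n$ and $\Bb_n$ a layer of gates contains at most one gate through the center, and that gate changes $S_R$ by at most $2\log2$. Taking for $R$ half of the leaves, or one clique, Lemma \ref{lem ref} shows that gates need depth $\Omega(n)$ even with ancillas and error $1/2$.\EOE
\end{rem}

Ancillas allow a protocol to concentrate the state where the spread is large. On the star, operator translations show that this is of no help for routing.

\begin{pro}\label{pro cut}
Let $L$ be a set of $k$ leaves of a star and let $0<p<1$. Form $R\subseteq L$ by deleting each leaf independently with probability $p$. For every protocol, with any ancillas, idle references and initial state,
$$\E\,|S_R(T)-S_R(0)|\le2\,T\sqrt{3k(1-p)/p}\,.$$
\end{pro}
\begin{proof}
Put $\eta_j=1$ for $j\in R$ and $\eta_j=-(1-p)/p$ for $j\in L\setminus R$. These variables are independent, with mean zero and variance $(1-p)/p$. The interaction across the cut is $\sum_{\mu=1}^3A^\mu\otimes\sigma_0^\mu$, with $A^\mu=\sum_{j\in R}a_{0j}^\mu$. The operator
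$$M^\mu=\sum_{j\in L}\eta_j\,a^\mu_{0j}$$
differs from $A^\mu$ by an operator acting outside $R$, so it can be used in Theorem \ref{teo rate}. The total state $\rho(t)$ does not depend on $R$. Hence the cross terms have mean zero, and Eq.~\eqref{pauli} gives
$$\E\sum_{\mu=1}^3\tr\rho(M^\mu)^2\le k(1-p)/p\,.$$
Take expectations in Eq.~\eqref{rate}, and use $\Spr_1^+(\sigma^\mu)=2$ and Cauchy--Schwarz.
\end{proof}

\begin{teo}\label{teo star lower}
Suppose that a protocol on a star, with any number of ancillas, routes with error $1/2$ a permutation $\nu$ that moves $k$ leaves. Then its duration is at least $\sqrt k/51$.
\end{teo}
\begin{proof}
Apply Proposition \ref{pro cut} to the set of moved leaves, with $p=1/2$. Each such leaf $v$ satisfies $v\in R$ and $\nu(v)\notin R$ with probability at least $1/4$. By Lemma \ref{lem ref}, $\frac{\log3}{16}\,k\le2T\sqrt{3k}$.
\end{proof}

\section{Fast protocols}\label{sec3}

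The lower bounds leave room for the center to handle $\sqrt n$ qubits per unit of time, by coupling to many leaves at once. As in the free particle protocol of \cite{Dev}, we use orthogonal collective modes. Given $k$, let $N$ be the power of two with $k\le N<2k$, and let $W$ consist of $k$ columns of a Hadamard matrix of order $N$. Thus
\begin{equation}\label{had}
W\in\{\pm1\}^{N\times k}\,,\qquad W^{T}W=N\,I_k\,.
\end{equation}

\subsection{The star with ancillas}

\begin{teo}\label{teo anc}
With $n$ ancilla qubits at the center, every permutation of $\St_n$ can be routed exactly in time $O(\sqrt n)$. Hence $\hrt^a(\St_n)=\Theta(\sqrt n)$.
\end{teo}
\begin{proof}
Take $k=n$ in Eq.~\eqref{had} and put $F_a=\sum_jW_{aj}Z_j$. Let $x\in\{0,1\}^n$ label the basis of the ancillas. Apply Spencer's Theorem \ref{app spencer} to the columns of $W$ with $x_j=1$. We obtain $y=y(x)\in\{0,\pm1\}^n$ with $|y_j|=x_j$, such that the integer vector $\beta=Wy$ satisfies $\|\beta\|_\infty\le B$. Here $B=O(\sqrt N)$ is an integer independent of $x$.

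For each $a\le N$ apply $2B$ pulses $\exp(\frac{i\pi}{4N}Z_0F_a)$. Conjugate the first $B-\beta_a(x)$ of them by $X_0$. These flips, controlled by $x$, are unitaries at the center, so they are free. The total time is $\pi B/2$. On the sector $x$ the resulting unitary is
$$\exp\Big(\frac{i\pi}{2N}Z_0\sum_a\beta_aF_a\Big)=\exp\Big(\frac{i\pi}2Z_0\sum_jy_jZ_j\Big)=\prod_{j:\,x_j=1}(i\,y_jZ_0Z_j)\,.$$
The factor $\prod_{x_j=1}(iy_jZ_0)$ is removed by one more unitary at the center. What remains is $\prod_jZ_j^{x_j}$, that is, a CZ gate between ancilla $j$ and leaf $j$ for every $j$.

Three such layers, with one-qubit gates, swap all the leaves with the ancillas. We then apply the permutation at the center and swap back. The matching lower bound is Theorem \ref{teo star lower}.
\end{proof}

\subsection{The star without ancillas}

We shall write a layer of CZ gates as a product of phases that are quadratic in the modes. Such a phase can be produced quickly when the mode has typical size.

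\begin{lem}\label{lem chirp}
Let $\kappa>0$ with $\kappa^2\in\mathbb N$. There is a product $Q(u)$ of fixed elements of $SU(2)$ and $8\kappa^2$ factors $e^{i\pi uZ/(4\kappa)}$ such that
$$\|Q(u)-e^{i\pi u^2Z/4}\|\le3\,e^{-\kappa^2/2}\quad\text{for }|u|\le\kappa\,.$$
\end{lem}
\begin{proof}
Put $\eta=e^{-\kappa^2}$ and
$$\chi(u)=\frac1{\sqrt\pi}\int_{-2\kappa}^{2\kappa}e^{-(u-t)^2}dt\,,\quad f(u)=\chi(u)e^{i\pi u^2/4}\,,\quad P(u)=\sum_{j\in\mathbb Z}f(u+4\kappa j)\,.$$
The translates $\chi(u+4\kappa j)$ are positive and sum to $1$. Hence $|P|\le1$, and $|P(u)-e^{i\pi u^2/4}|\le2(1-\chi(u))\le2\eta$ for $|u|\le\kappa$.

The function $f$ is entire, and $|f(u+iv)|\le e^{v^2-\pi uv/2}\chi(u)$. Also $\int\chi(u)e^{au}du\le4\kappa\,e^{a^2/4+2\kappa|a|}$ for real $a$. The Fourier coefficients of $P$ are $p_j=\frac1{4\kappa}\int_\R f(u)e^{-i\pi ju/(2\kappa)}du$. Moving the contour to $v=\pm\kappa$ gives
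$$|p_j|\le e^{(1+\pi^2/16+\pi)\kappa^2-\pi|j|/2}\le e^{5\kappa^2-\pi|j|/2}\,.$$
Thus $\sum_{|j|>4\kappa^2}|p_j|\le\eta$. Truncate the series at degree $4\kappa^2$ and divide by $1+\eta$. The result is a trigonometric polynomial $p$ in $\theta=\pi u/(2\kappa)$, with $|p|\le1$ everywhere and $|p-e^{i\pi u^2/4}|\le4\eta$ for $|u|\le\kappa$.

Theorem \ref{app qsp} gives a product $Q(u)\in SU(2)$ of the required form with upper left entry $p$. For $|u|\le\kappa$ we get $\|Q(u)-e^{i\pi u^2Z/4}\|^2=2-2\,{\rm Re}(p\,e^{-i\pi u^2/4})\le8\eta$.
\end{proof}

\begin{rem}
Lemma \ref{lem chirp} leads to a protocol that is accurate on most inputs. Yin \cite{Yin} obtained a related speedup of nearly $\sqrt n$ on the complete graph, using Fourier modes of $\Theta(n)$ clean ancillas. He treats the exceptional inputs by randomizing the protocol, following \cite{KM}. We have neither clean qubits nor randomness, so we let some data qubits, in an unknown state, act as a seed. The next lemma shows that few seeds are bad. Its proof is Wootters' argument for random linear codes \cite{Woo}. The lemma after it provides a majority vote, by the commutator method of Maurer--Rhodes and Barrington \cite{MR,Bar}.\EOE
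\end{rem}

\begin{lem}\label{lem code}
For all $k,q\ge1$ there are $y_1,\dots,y_k\in\mathbb F_2^q$ such that, for every $v\in[-1,1]^k$,
$$\#\Big\{r\in\mathbb F_2^q:\ \Big|\sum_j(-1)^{\langle y_j,r\rangle}v_j\Big|>4\sqrt{kq}\Big\}<2k\,.$$
\end{lem}
\begin{proof}
We may assume that $k\le2^q$. For $\Lambda\subseteq\mathbb F_2^q$ of size $k$ put $f_\Lambda(y)=\frac1k\sum_{r\in\Lambda}(-1)^{\langle y,r\rangle}$. Choose the $y_j$ independently and uniformly. By orthogonality of characters, $\E|f_\Lambda(y_j)|\le k^{-1/2}$. With independent signs $\epsilon_j$, Theorem \ref{app prob} gives
\begin{align*}
\E\max_\Lambda\sum_j|f_\Lambda(y_j)|&\le\sqrt k+2\,\E\max_\Lambda\sum_j\epsilon_jf_\Lambda(y_j)\\
&\le\sqrt k+2\,\E\max_r\sum_j\epsilon_j(-1)^{\langle y_j,r\rangle}\le\sqrt k+2\sqrt{2kq\log2}\,.
\end{align*}
So there is a choice with $\sum_j|f_\Lambda(y_j)|\le4\sqrt{kq}$ for all $\Lambda$. If the sum in the statement exceeded $4\sqrt{kq}$ for $k$ values of $r$, averaging over them would contradict this bound. The same applies to $-v$.
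\end{proof}

Put $g_c=e^{ic\pi X/4}$ for $c=\pm1$. Let $\mathcal G$ be the free product of $SU(2)$ with the free group on $x_1,x_2,x_3$. A word $w\in\mathcal G$ can be evaluated at unitaries $G_1,G_2,G_3$ on any space $\C^2\otimes\mathcal K$, with $SU(2)$ acting on the first factor.

\begin{lem}\label{lem word}
There is $w\in\mathcal G$ such that, for $c=\pm1$, we have $w(G_1,G_2,G_3)=cI$ whenever two of the $G_i$ equal $g_c\otimes I$.
\end{lem}
\begin{proof}
Call normal subgroups $\mathcal M,\mathcal N$ of $\mathcal G$ \emph{coprime} if $SU(2)\subseteq\mathcal M\mathcal N$. If $\mathcal M$ and $\mathcal M'$ are both coprime to $\mathcal N$, then so is $\mathcal M\cap\mathcal M'$. Indeed,
$$SU(2)=[SU(2),SU(2)]\subseteq[\mathcal M\mathcal N,\mathcal M'\mathcal N]\subseteq(\mathcal M\cap\mathcal M')\,\mathcal N\,.$$
Let $\mathcal N_j^c$ be the normal closure of $\{x_ig_c^{-1}:i\ne j\}$. Given $j,l$, there is an index $i$ different from both. So $\mathcal N_j^+\mathcal N_l^-$ contains $g_+g_-^{-1}=iX$, and the conjugates of $iX$ generate $SU(2)$. Thus $\mathcal N_j^+$ and $\mathcal N_l^-$ are coprime.

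It follows that $\mathcal N^+=\bigcap_j\mathcal N_j^+$ and $\mathcal N^-=\bigcap_j\mathcal N_j^-$ are coprime. Write $-I=ww'$ with $w\in\mathcal N^+$ and $w'\in\mathcal N^-$. If two arguments equal $g_+$, then $w$ evaluates to $I$. If two equal $g_-$, then $w'$ evaluates to $I$, so $w$ evaluates to $-I$.
\end{proof}

\begin{teo}\label{teo no anc}
For $0<\eps\le1/2$ we have $\hrt_\eps(\St_n)=O(\sqrt{n\log(n/\eps)}\,)$. The same bound holds for $\Bb_n$.
\end{teo}
\begin{proof}
Since $\Bb_n$ has $\St_{2n}$ as a spanning subgraph, we consider only the star. By Remark \ref{basic} it suffices to implement a layer of CZ gates on disjoint pairs of leaves, with error $\eps/6$. Put $q=\lceil4\log_2(n/\eps)\rceil+q_0$, where $q_0$ is a large absolute integer.

Apply the first $q$ gates one at a time, or all the gates if there are fewer. This takes time $O(\min\{q,n\})=O(\sqrt{nq})$. Suppose that $k\ge1$ pairs remain. Then $q\le n$, and we choose $q$ of the leaves already treated as the seed register.

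Take $W$ as in Eq.~\eqref{had} and $\kappa=4\sqrt q$. Let $v_j$ be the average of the two $Z$ operators of pair $j$, and put $u_a=N^{-1/2}\sum_jW_{aj}v_j$. Then $\sum_au_a^2=\sum_jv_j^2$. The remaining gates have product
$$c=(-1)^b\,,\qquad\text{where }\ b=\tfrac12\sum_j(v_j^2-v_j)\,.$$
Take $y_j$ from Lemma \ref{lem code}. Let $F$ flip both qubits of each pair $j$ with $\langle y_j,r\rangle=1$, where $r$ is the basis state of the seed. This is a product of $q$ fan-outs. Define
$$\Phi=e^{-\frac{i\pi}4Z_0\sum_jv_j}\ F\ \prod_{a=1}^NQ(u_a)\ F\,,\qquad G=\Phi\,e^{i\pi X_0/4}\,\Phi^*\,,$$
where the matrices $Q(\cdot)$ of Lemma \ref{lem chirp} act on the center. Each $Q(u_a)$ takes time $\pi\kappa/\sqrt N$. Hence $G$ takes time $O(\kappa\sqrt N+q)=O(\sqrt{nq})$.

Let $V_1,V_2,V_3$ be products of one-qubit gates on the seed that carry the standard basis to the product eigenbases of $X,Y,Z$, respectively. Put $G_i=V_iGV_i^*$. Our protocol is
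$$U=w(G_1,G_2,G_3)\,.$$
The number $h$ of letters $x_i^{\pm1}$ in $w$ is an absolute constant, so $U$ takes time $O(\sqrt{nq})$.

It remains to estimate $\|U-c\|$. The $G_i$ are block diagonal with respect to the standard basis of the $k$ pairs. We fix one basis state, so that $v_j,b,c$ are numbers, and we work on the center and the seed. Call $r$ \emph{bad} if
$$\Big|\sum_jW_{aj}(-1)^{\langle y_j,r\rangle}v_j\Big|>\kappa\sqrt N\quad\text{for some }a\,.$$
By Lemma \ref{lem code} there are at most $2kN\le n^2$ bad seeds. Let $\Pi$ be the projection onto their span.

The operators $\Phi$ and $G$ are block diagonal in $r$, and $F$ does not change $\sum_jv_j^2$. If $r$ is not bad, the block of $\Phi$ is therefore within $3Ne^{-8q}$ of $e^{i\pi bZ/2}$. The block of $G$ is then within $6Ne^{-8q}$ of $g_c$. Replace these blocks of $G$ by $g_c$, and call the resulting unitary $G'$. With $\Pi_i=V_i\Pi V_i^*$ we have
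$$G'_i:=V_iG'V_i^*=g_c+E_i\,,\qquad E_i=\Pi_iE_i\Pi_i\,,\qquad\|E_i\|\le2\,.$$
For $i\ne j$ all entries of $V_i^*V_j$ have modulus $2^{-q/2}$. As in the uncertainty principle of Donoho and Stark \cite{DS}, the Frobenius norm gives
$$\|\Pi_i\Pi_j\|\le n^22^{-q/2}\,.$$

Expand $w(G'_1,G'_2,G'_3)$ into $2^h$ terms, using also $(G_i')^{-1}=g_c^{-1}+E_i^*$. Suppose that a term contains error factors with two different indices. Then two such factors are separated only by an element of $SU(2)$, which commutes with every $\Pi_i$. So the term has norm at most $2^hn^22^{-q/2}$. By Lemma \ref{lem word}, all the other terms add up to
$$w(G'_1,g_c,g_c)+w(g_c,G'_2,g_c)+w(g_c,g_c,G'_3)-2\,w(g_c,g_c,g_c)=cI\,.$$
We conclude that on every block
$$\|U-cI\|\le4^hn^22^{-q/2}+6hn\,e^{-8q}\,,$$
which is at most $\eps/6$ if $q_0$ is large enough.
\end{proof}

\subsection{An exact separation}

We turn to the barbell, with cliques $L$ and $R$. The cliques can compute in parallel, and this will let us correct the errors of a fast protocol exactly while making little use of the center.

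A \emph{job} is a finite sequence of steps on a fixed set of qubits of $L\cup R$. An \emph{inner step} is any unitary on the qubits of the job in one clique. It is a finite product of two-qubit gates, so its duration is bounded in terms of the size of the job. A \emph{central step} is a protocol on the star formed by the center and the qubits of the job, whose total unitary acts as the identity on the center. The \emph{cost} of a job is the total duration of its central steps. Each job has two distinguished qubits $e\in L$ and $e'\in R$.

Small rotations have small cost. For three coupled spins, a square root law of this kind goes back to \cite{KGB}.

\begin{lem}\label{lem small}
Let $P$ and $P'$ be projections on the qubits of a job in $L\setminus\{e\}$ and $R\setminus\{e'\}$, respectively. Let $\sigma$ be a traceless Hermitian unitary on $e$, and let $|\phi|<\pi/2$. Then $\exp(i\phi\,\sigma PP')$ can be implemented exactly at cost $O(|\phi|^{1/8})$.
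\end{lem}
\begin{proof}
Define $\tau\in[0,\pi/2)$ by $\sin^2\tau=|\sin\phi|$. Put $\alpha={\rm sign}(\phi)\,\tau$ and $\beta=-\frac12\arctan(\sin\alpha)$. These angles are $O(|\phi|^{1/2})$ and have modulus less than $\pi/2$. For $\zeta\in\{0,\pm1\}$ and $\zeta'\in\{\pm1\}$ we claim that
\begin{equation}\label{euler}
e^{i\beta\zeta X}\,e^{i\tau\zeta'Y/2}\,e^{i\alpha\zeta X}\,e^{-i\tau\zeta'Y/2}\,e^{i\beta\zeta X}=e^{i\phi\zeta\zeta'Z}\,.
\end{equation}
This is clear for $\zeta=0$. Otherwise the three middle factors have product
$$\cos\tau\,(I+i\zeta\sin\alpha\,X)+i\zeta\zeta'\sin\phi\,Z\,.$$
The outer factors fix the second summand and turn the first into a positive scalar. By unitarity this scalar is $\cos\phi$, which proves the claim.

We apply Eq.~\eqref{euler} three times, with commuting operators as $\zeta,\zeta'$. First, on the center with $\zeta=Z_e$ and $\zeta'=Z_{e'}$, it gives $e^{i\phi Z_eZ_0Z_{e'}}$ in time $O(|\phi|^{1/2})$. Second, on $e$ with $\zeta=Z_0Z_{e'}$ and $\zeta'=Z_0$, it gives $e^{i\phi Z_eZ_{e'}}$ as a central step of duration $O(|\phi|^{1/4})$. Conjugating by inner steps, we get $e^{i\phi JJ'}$ at the same cost, for any traceless Hermitian unitaries $J,J'$ on the two sides of the job.

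Now $X_eP$ is the average of the commuting traceless Hermitian unitaries $X_e$ and $X_e(2P-I)$, and similarly for $Z_{e'}P'$. Hence $\exp(i\phi X_ePZ_{e'}P')$ also has cost $O(|\phi|^{1/4})$. Third, apply Eq.~\eqref{euler} on $e$ with $\zeta=PZ_{e'}P'$ and $\zeta'=Z_{e'}$. This gives $\exp(i\phi Z_ePP')$ at cost $O(|\phi|^{1/8})$, and a one-qubit conjugation replaces $Z_e$ by $\sigma$.
\end{proof}

\begin{pro}\label{pro job}
There is an absolute constant $C$ with the following property. For every $k$ there is a job of cost at most $C$ that applies CZ exactly to $k$ disjoint pairs in $L\times R$, and acts as the identity on its other qubits. Its size and its steps depend only on $k$.
\end{pro}
\begin{proof}
Besides $e$ and $e'$, the job has $k$ blocks of $b$ qubits in each clique, where $b$ will be large in terms of $k$. Pair $j$ consists of the first qubits $l_j\in L$ and $r_j\in R$ of the two $j$-th blocks. Let $u_j$ and $u_j'$ be $b^{-1/2}$ times the sum of the $Z$ operators in these two blocks.

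Fix a smooth odd $2\pi$-periodic function $\gamma$, with $|\gamma|\le1$ and $\gamma=1$ on $[1/4,3]$. Put $\varphi(\theta)=\frac\pi{16}\gamma(\theta_1)\gamma(\theta_2)$ for $\theta\in\R^2$. We first show that
\begin{equation}\label{window}
\Omega=\exp\Big(iZ_e\sum_{j\le k}\varphi(u_j,u'_j)\Big)
\end{equation}
can be implemented exactly at cost at most $5$.

\medskip\noindent\emph{Approximation.} The function $\varphi$ is smooth, real and even. So its Fourier coefficients $c_m$, $m\in\mathbb Z^2$, are real, even and rapidly decreasing. Hence
$$\varphi(\theta)Z=\sum_mc_m\,e^{i\langle m,\theta\rangle X/2}\,Z\,e^{-i\langle m,\theta\rangle X/2}\,.$$
Put $p=146k$ and $d=\lceil b^{1/9}\rceil$. Keep the terms with $\|m\|_\infty\le d$, and apply Theorem \ref{app suzuki} with order $p$ and $d$ steps. We obtain a product of $O_k(d^3)$ exponentials of single terms. It lies in $SU(2)$ and is within $O_k(d^{-p})$ of $e^{i\varphi(\theta)Z}$, uniformly in $\theta$.

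Run this product on the center with $\theta=(u_j,u'_j)$, for $j=1,\dots,k$. By item 1 of Remark \ref{basic}, each exponential takes time at most $d/\sqrt b$. Swap the center with $e$ before and after the whole sequence. The result is a central step $\widetilde\Omega$ of duration $3\pi/2+O_k(b^{-1/18})$, and $\|\widetilde\Omega-\Omega\|=O_k(b^{-p/9})$.

\medskip\noindent\emph{Correction.} Let $P$ range over the joint spectral projections of $u_1,\dots,u_k$, and $P'$ over those of $u'_1,\dots,u'_k$. There are $(b+1)^{2k}$ pairs $(P,P')$. On the range of $PP'$, both $\Omega$ and $\widetilde\Omega$ act as elements of $SU(2)$ on $e$. Therefore
$$\Omega\,\widetilde\Omega^*=\prod_{P,P'}\exp(i\phi_{P,P'}\,\sigma_{P,P'}PP')\,,\qquad|\phi_{P,P'}|=O_k(b^{-p/9})\,,$$
with traceless Hermitian unitaries $\sigma_{P,P'}$ on $e$. By Lemma \ref{lem small} this product can be implemented exactly at cost $O_k(b^{2k-p/72})$. The exponent is negative, so $\Omega$ has cost at most $5$ for large $b$.

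\medskip\noindent\emph{Extraction of the gates.} Consider $A=\gamma(u_j)$ as an operator on its block. Its spectrum is symmetric, so $A$ is unitarily equivalent to $Z\otimes{\rm diag}(\frac12\Spr^+(A))$. A standard Gaussian lies in $[1/4,3]$ with probability greater than $1/4$. By the central limit theorem, for large $b$ the first $2^{b-2}$ entries of $\frac12\Spr^+(A)$ equal $1$. Thus, for some real diagonal matrix $D$ of order $2^{b-2}$, the four diagonal matrices
$$Z\otimes(I\oplus D),\quad Z\otimes(I\oplus-D),\quad Z\otimes(D\oplus I),\quad Z\otimes(-D\oplus I)$$
are unitary conjugates of $A$. Their sum is $2Z_{l_j}$. (Cancelling a block by a reflection is also the device behind Eq.~\eqref{key}.) The same holds for $\gamma(u'_j)$ and $Z_{r_j}$.

Conjugate $\Omega$ by inner steps according to the sixteen choices of one conjugate on each side, making the same choice for all $j$. These sixteen unitaries are diagonal, and their product is
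$$\exp\Big(\frac{i\pi}4Z_e\sum_jZ_{l_j}Z_{r_j}\Big)\,.$$
Finally, apply $\prod_j(iZ_{l_j}Z_{r_j})$ controlled on $Z_e=-1$. This is a fan-out together with a one-qubit gate, so it has cost $O(1)$. We obtain $\prod_je^{i\pi Z_{l_j}Z_{r_j}/4}$, which equals the required CZ gates up to one-qubit gates.
\end{proof}

\begin{teo}\label{teo barbell}
We have $\hrt(\Bb_n)=o(n)$. In particular, exact Hamiltonian routing without ancillas has an unbounded advantage over routing by swaps, or by arbitrary two-qubit gates.
\end{teo}
\begin{proof}
Fix $k$ and let $n$ be large. By Remark \ref{basic} it suffices to implement a layer of CZ gates on disjoint pairs. The pairs inside the cliques are treated simultaneously in time $O(1)$. Divide the other pairs into at most $n/k$ groups of size $k$, and treat the remainder one at a time, in time $O(k)$.

The job of Proposition \ref{pro job} uses $kb+1$ qubits of each clique, where $b$ depends only on $k$. So any $\lfloor n/(kb+1)\rfloor$ groups can be completed to disjoint jobs by borrowing other data qubits, which are returned unchanged. All groups are covered by $O_k(1)$ such batches.

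The jobs in a batch follow the same sequence of steps. We run corresponding inner steps simultaneously, and corresponding central steps one after another. Each complete step acts as the identity on the center, so the steps of different jobs commute, and the batch has the intended effect. The central steps take total time at most $Cn/k$, and the inner steps take total time $O_k(1)$. Hence
$$\limsup_{n\to\infty}\frac{\hrt(\Bb_n)}n\le\frac{6C}k\quad\text{for every }k\,.$$
Gates need depth $\Omega(n)$, by \cite{BCGS} or Remark \ref{rem compare}.
\end{proof}

\subsection{Entanglement through one vertex}

Let $L$ be a set of $n$ leaves of $\St_{2n}$. Let $\mathcal E_n(t)$ be the supremum of $S_L(t)-S_L(0)$ over all pure initial states and all protocols of duration $t$ without ancillas. The small incremental entangling theorem gives $\mathcal E_n(t)=O(nt)$. In \cite{Dev} the increase is bounded by $O(n^{1/2+\delta}t)$ on average over initial states. The worst case lies between these two orders.

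\begin{teo}\label{teo ent}
For all $t>0$ we have $\mathcal E_n(t)\le5\,(nt)^{2/3}$. There are constants $c,C>0$ such that
$$\mathcal E_n(t)\ge c\,\frac{(nt)^{2/3}}{(\log nt)^{1/3}}\quad\text{for }\ C/n\le t\le\sqrt n\,.$$
If the initial state is a pure product over the vertices, then $S_L(t)\le4t\sqrt{3n}$.
\end{teo}
\begin{proof}
The first bound is trivial for $t\ge\sqrt n$. Otherwise take $R$ as in Proposition \ref{pro cut}, with $p=(t^2/n)^{1/3}$. Since $|S_L-S_R|\le|L\setminus R|\log2$ at all times,
$$\mathcal E_n(t)\le2pn\log2+2t\sqrt{3n/p}\le5\,(nt)^{2/3}\,.$$
For product states take $p=1/2$ and use $S_L\le S_R+S_{L\setminus R}$.

For the lower bound, let $k\le n$ and $m=\lfloor n/k\rfloor$. Choose $k$ disjoint blocks of $m$ leaves in $L$, and pair them with $k$ such blocks outside $L$. Prepare each block in the state $(|0^m\rangle+|1^m\rangle)/\sqrt2$ and all other qubits in $|0\rangle$. Each block encodes one qubit, and the sum of its $Z$ operators is $m$ times the encoded $Z$.

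Define $v_j$ and $u_a$ for the encoded pairs as in the proof of Theorem \ref{teo no anc}. Then $\prod_aQ(u_a)^2$ takes time $2\pi\kappa\sqrt N/m$. By Hoeffding's inequality, some $|u_a|$ exceeds $\kappa$ with probability at most $2Ne^{-\kappa^2/2}$. So, for a suitable integer $\kappa^2=O(\log2k)$, the final vector is within $1/100$ of the one produced by $\exp(\frac{i\pi}2\sum_jv_j^2)$. The latter consists of $k$ maximally entangled pairs. Both marginals on $L$ are supported in the same space of dimension $2^k$, so item 4 of Theorem \ref{app ent} gives $S_L\ge k/2$.

The time used is $O(k^{3/2}\sqrt{\log2k}/n)$. It remains to take $k=\lfloor c'(nt)^{2/3}(\log nt)^{-1/3}\rfloor$ with a small constant $c'$.
\end{proof}

\subsection{Concluding remarks}

Theorem \ref{teo barbell} answers the separation question of \cite{BCGS}, and Eq.~\eqref{in2} determines the routing time of the star with ancillas. Without ancillas, Eq.~\eqref{in3} determines it within a factor $O(\sqrt{\log n})$ for any inverse polynomial error. We do not know whether this factor is needed.

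For exact routing without ancillas a larger gap remains. Our lower bound is of order $\sqrt n$ for both graphs, while the upper bounds are $o(n)$ for $\Bb_n$ and $O(n)$ for $\St_n$. Finally, the protocols make full use of the free operations at single vertices that the model allows. In particular, we have not bounded the circuit size of the unitaries at the center in Theorem \ref{teo anc}.

\section{Appendix}\label{app}

We state here the known results used above. For submajorization and trace inequalities see \cite{Bha}. We begin with entropy (see \cite{Wil}), writing $I(A:B)=S_A+S_B-S_{AB}$.

\begin{teo}\label{app ent}
\begin{enumerate}
\item $|S_{AB}-S_A|\le S_B\le\log\dim B$. If $AB$ is pure then $S_A=S_B$.
\item $I(A:B)$ is the relative entropy of $\rho_{AB}$ with respect to $\rho_A\otimes\rho_B$. Relative entropy does not increase under measurements or partial traces.
\item If $Q_1,\dots,Q_k$ are in a product state, then $I(Q_1\cdots Q_k:B)\ge\sum_jI(Q_j:B)$.
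\item If $\rho,\rho'$ are states on $\C^D$ with $\frac12\tr|\rho-\rho'|\le\delta\le\frac12$, then
$$|S(\rho)-S(\rho')|\le\delta\log D-\delta\log\delta-(1-\delta)\log(1-\delta)\,.$$
\end{enumerate}
\end{teo}

\begin{teo}[see \cite{BLM}]\label{app prob}
Let $\epsilon_1,\dots,\epsilon_k$ be independent uniform signs.
\begin{enumerate}
\item (Hoeffding) A sum of $k$ independent centered variables with values in $[-1,1]$ is at least $x\ge0$ with probability at most $e^{-x^2/2k}$. The expected maximum of $M$ such sums is at most $\sqrt{2k\log M}$.
\item (Symmetrization and contraction) If $y_1,\dots,y_k$ are independent of each other and of the signs, and $f$ ranges over a finite family of bounded real functions, then
$$\E\max_f\sum_j\big(|f(y_j)|-\E|f(y_j)|\big)\le2\,\E\max_f\sum_j\epsilon_jf(y_j)\,.$$
\end{enumerate}
\end{teo}

\begin{teo}[Spencer \cite{Spe}]\label{app spencer}
If a matrix $M$ has $N$ rows, at most $N$ columns and entries in $[-1,1]$, then $\|My\|_\infty\le C\sqrt N$ for some vector $y$ of signs.
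\end{teo}

\begin{teo}[Quantum signal processing \cite{Haa,MW}]\label{app qsp}
Let $p(\theta)=\sum_{|j|\le d}p_je^{ij\theta}$ satisfy $|p|\le1$ on $\R$. There are $V_0,\dots,V_{2d}\in SU(2)$ such that $p(\theta)$ is the upper left entry of $V_0\,e^{i\theta Z/2}\,V_1\cdots e^{i\theta Z/2}\,V_{2d}$.
\end{teo}

\begin{teo}[Suzuki \cite{Suz}; see also \cite{CSTWZ}]\label{app suzuki}
Let $p$ be a positive even integer and let $d,M\ge1$. There is a product of $O_p(Md)$ factors $e^{itK_j}$, with prescribed real times $t$ and indices $j\le M$, which is within $O_{p,\Lambda}(d^{-p})$ of $\exp(i\sum_jK_j)$ for all Hermitian $K_1,\dots,K_M$ with $\sum_j\|K_j\|\le\Lambda$.
\end{teo}

\end{document}
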